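\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{enumeratea}
  {\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\TopJ}{\operatorname{TopJ}}
\newcommand{\rf}[1]{^{\langle #1\rangle}}

\title[A short proof of root finding by percolation]
{A short proof of root finding by subcritical percolation in recursive trees
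with shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random recursive tree on $n$ vertices is overlaid with an independent
Erd\H{o}s--R\'enyi graph of edge probability $\lambda/n$, and the labels are
erased. Bhamidi and Sakanaveeti showed that the root can be located within a
set of bounded size by percolating the observed graph and ranking the vertices
of its largest components by Jordan centrality. We give a short, self-contained
proof. It rests on one fact: once the tree edges among the first $m$ vertices
are deleted, these vertices lie in different components of the percolated
graph, and every component is small. This follows from a path count and a
differential inequality. The proof covers every retention probability
$p<1/(\lambda+2)$, which removes the earlier restriction $p<1/3$, and it gives
a confidence set of size polynomial in the inverse error. The same estimates
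recover their description of the largest percolation components.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A growing network is often seen only once, with no record of the order in which
its vertices arrived. Network archaeology \cite{NK11} studies what such a
snapshot reveals about that order. Its simplest question is root finding. One
must name a set of vertices that contains the first vertex with probability at
least $1-\eps$, and the size of the set may not grow with the network.

For the random recursive tree, Bubeck, Devroye and Lugosi \cite{BDL17} solved
this problem with Jordan centrality, which favors vertices whose removal leaves
no very large component. Their proof is brief. Deleting the edges among the
first $m$ vertices breaks the tree into $m$ pieces, all of them small when $m$
is large, so removing a later vertex detaches very little. Removing the root
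detaches much more, because the edge $\{1,2\}$ has many vertices on each side.

Extra edges appear to ruin this argument. Following Crane and Xu \cite{CX24},
suppose that the tree is observed together with an independent
Erd\H{o}s--R\'enyi graph of \emph{shortcuts}, each present with probability
$\lambda/n$. Two algorithms are known to give bounded confidence sets in this
model. Devroye, Lugosi and Maitra \cite{DLM26} first discard the vertices of low
degree. Bhamidi and Sakanaveeti \cite{BS26} keep each edge with a small
probability $p$ and apply Jordan centrality in the largest surviving components.

The second algorithm is our subject. Its analysis in \cite{BS26} begins with the
asymptotics of the retained tree clusters, obtained from a Yule embedding. A
branching-process comparison then identifies the largest components. Finally the
root component is represented as a recursive tree with random vertex weights,
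and a weighted centrality theorem is proved and transferred back to the graph.

We show that these steps can be bypassed. The argument of \cite{BDL17} applies
directly to the percolated graph, with sizes measured on the scale $n^p$; see
Figure~\ref{fig:cut}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\foreach \x in {0,1.7,3.4,5.1,6.8}
  \draw[fill=orange!12,draw=orange!70!black] (\x,-0.6) ellipse (0.55 and 0.75);
\draw[thick,teal] (0,0)--(1.7,0) (3.4,0)--(5.1,0);
\draw[line width=2.2pt,teal] (1.7,0)--(3.4,0);
\draw[thick,teal] (3.4,0) to[bend left=30] (6.8,0);
\foreach \x in {0,1.7,3.4,5.1,6.8} \fill[teal] (\x,0) circle (2.6pt);
\node at (1.7,0.38) {$1$};
\node at (3.3,0.38) {$c$};
\node at (6.9,0.38) {$i$};
\node at (1.7,-0.7) {$D_1$};
\node at (3.4,-0.7) {$D_c$};
\node at (6.8,-0.5) {$D_i$};
\fill (6.7,-1.0) circle (1.5pt) node[right] {$v$};
\end{tikzpicture}
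\caption{The root component. The vertices with labels at most $m$ form a tree,
and a small graph $D_i$ hangs from each of them. Removing a later vertex $v$
affects only one $D_i$. The edge from the root to its first retained child $c$
is a bridge, and each of its sides is larger than any $D_i$.}
\label{fig:cut}
\end{figure}

\subsection{Informal description of the contributions}
Let $p<1/(\lambda+2)$, and delete from the percolated graph the tree edges among
the first $m$ vertices. We prove two things about what remains. First, these $m$
vertices are unlikely to be connected to one another, by a count of paths.
Second, the expected sum of the $r$th powers of the component sizes is
$O(n^{pr}m^{1-pr})$ for integers $r>1/p$. For the tree alone this is an explicit
computation. When the shortcuts are added gradually, the same path count bounds
the logarithmic derivative of the expected sum, so they change it by only a
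constant factor.

Hence all remaining components are much smaller than $n^p$ when $m$ is large.
This one fact bounds both the rank of the root component and the rank of the
root within it. We obtain the root-finding theorem of \cite{BS26} on a larger
range of $p$ and with an explicit budget. That theorem no longer depends on the
other result of \cite{BS26}, which describes the largest components, but we
derive that description from the same estimates as well.

\smallskip\noindent\textbf{Organization of the paper.}
The model and the algorithm are set up in Section~\ref{sec:model}, and the
theorems appear in Section~\ref{sec:results}. Section~\ref{sec:discussion}
compares them with earlier work and records where the ideas come from.
Section~\ref{sec:proofs} contains the proofs.

\section{Model and notation}\label{sec:model}

Write $[n]=\{1,\dots,n\}$. Let $P_2,P_3,\dots$ be independent, with $P_j$
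uniform on $[j-1]$. The random recursive tree $T_n$ has vertex set $[n]$, root
$1$, and edges $\{j,P_j\}$ for $2\le j\le n$. Fix $\lambda>0$, and let $H_n$ be
an independent graph on $[n]$ that contains each pair independently with
probability $\lambda/n$. The observer receives $G_n^\circ$, an unlabeled copy of
$G_n=T_n\cup H_n$.

\subsection{Percolation}
Keep each edge of $G_n$ independently with probability $p$, and call the result
$G_n^{(p)}$. We assume throughout that
\begin{equation}\label{eq:range}
0<p<\frac1{\lambda+2},\qquad\text{that is,}\qquad 0<p\lambda<1-2p,
\end{equation}
and we put $\rho=p\lambda/(1-2p)<1$. Note that $p<1/2$.

We use the terminology of \cite{BS26}. The retained tree edges form a forest $F$
on $[n]$, whose components are the \emph{blobs}. List them as
$\cB_{n,1},\cB_{n,2},\dots$ from largest to smallest, with ties going to the
blob with the smallest label, and let $W_{n,i}=|\cB_{n,i}|$. The components of
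$G_n^{(p)}$ are the \emph{full components}. List them from largest to smallest
as $\cC_{n,1},\cC_{n,2},\dots$.

The Jordan score $\psi_C(v)$ of a vertex $v$ in a connected graph $C$ is the
size of the largest component of $C-v$, or $0$ if $|C|=1$. Let $\TopJ_L(C)$ be a
set of $\min\{L,|C|\}$ vertices of lowest score. The algorithm of \cite{BS26}
returns the set
\[
\cH_{K,L}(G_n^\circ)=\bigcup_{i\le K}\TopJ_L(\cC_{n,i}),
\]
which has at most $KL$ elements. Ties among full components and among scores may
be broken by any rule.

\begin{rem}\label{rem:double}
A pair lying in both $T_n$ and $H_n$ is one edge of $G_n$. One may instead give
it two chances to survive, by percolating the two layers independently. Our
proofs cover both conventions.
\end{rem}

\section{Results}\label{sec:results}

The two theorems carry the same numbers as their counterparts in \cite{BS26}.
The first describes the percolated graph, and the second is the main result.

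\begin{thm}[Blobs and full components]\label{thm:blob}
Assume \eqref{eq:range}.
\begin{enumeratea}
\item The rank of the blob containing vertex $1$ is tight as $n\to\infty$.
\item Let $N_{n,k}$ count the blobs of size $k$. For each $k\ge1$, in
probability,
\[
\frac{N_{n,k}}n\longrightarrow
q_k:=\frac{1-p}p\int_0^1u^{k-1}(1-u)^{1/p}\,du .
\]
As $k\to\infty$, $\sum_{\ell\ge k}q_\ell\sim(1-p)\Gamma(1+1/p)k^{-1/p}$. The size
of the blob of a uniform vertex converges in distribution to the law
$(kq_k)_{k\ge1}$, whose mean is $1/(1-2p)$.
\item Fix $K$. With probability tending to one, $\cB_{n,i}\subseteq\cC_{n,i}$
for every $i\le K$. Moreover $|\cC_{n,i}|=W_{n,i}/(1-\rho)+o_{\PP}(n^p)$ for each
fixed $i$.
\end{enumeratea}
\end{thm}

\begin{thm}[Root finding]\label{thm:root}
Assume \eqref{eq:range} and let $0<\gamma<p$. There is a finite constant
$A=A(\lambda,p,\gamma)$ such that, for every $m\ge1$,
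\[
\limsup_{n\to\infty}\PP\{1\notin\cH_{m,m}(G_n^\circ)\}\le Am^{-\gamma}.
\]
In particular, for every $\eps>0$, the choice
$K=L=\lceil(A/\eps)^{1/\gamma}\rceil$ gives
\[
\liminf_{n\to\infty}\PP\{1\in\cH_{K,L}(G_n^\circ)\}\ge1-\eps .
\]
\end{thm}

\begin{rem}
In \cite[Theorem~3.2]{BS26} the retention probability is called $q$ and must also
be less than $1/3$, and no bound on $K$ or $L$ is stated. The authors expected
that the condition $q<1/3$ was not sharp. Theorem~\ref{thm:root} confirms this.
\end{rem}

\section{Discussion and related work}\label{sec:discussion}

\noindent\textbf{Root finding in trees.}
The confidence-set problem was posed in \cite{BDL17}. Jordan centrality in
growing trees was studied further in \cite{JL18,BB22}. The deterministic part of
our proof of Theorem~\ref{thm:root} is the argument of \cite[Section~2]{BDL17},
with the first retained child of the root in place of vertex $2$. What we add is
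the observation that it survives subcritical shortcuts, together with a short
way to verify its hypotheses.

\smallskip\noindent\textbf{Graphs with cycles.}
Recursive dags and Cooper--Frieze networks are treated in \cite{BCL23}. For the
present model, the theorem of \cite{DLM26} allows $\lambda=o(\log n)$ and gives
a set of size $O(\eps^{-1}\log(1/\eps))$, so it is stronger than ours in both
respects. It concerns a different algorithm. Its proof uses large deviations for
degrees, shows that the largest component spanned by high-degree vertices is a
tree containing the root, and then establishes exchangeability properties of
that tree. The idea of percolating first and searching the largest components
was proposed in \cite{BBHR25} for uniform attachment graphs.

The closest work is \cite{BS26}, to which the algorithm, Theorem~\ref{thm:blob}
and the original form of Theorem~\ref{thm:root} are due. We use none of its
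lemmas, but we borrow two ideas from it. One is to control late blobs by a
moment of order $r>1/p$. The other, used in Lemma~\ref{lem:amp}, is to delete a
blob and then reattach the outside components.

\smallskip\noindent\textbf{Percolation estimates.}
The individual tools are standard. Gamma-function martingales as in
Lemma~\ref{lem:blob} appear in \cite{Mor05}. For percolation clusters of
recursive trees see \cite{Kur16,GY24}; the law in Theorem~\ref{thm:blob}(b) goes
back to Simon \cite{Sim55}. Susceptibility is bounded by path counting in
\cite{JR12}, and Lemma~\ref{lem:paths}(c) is an elementary substitute for the
inequality of van den Berg and Kesten \cite{BK85}. Differentiating moments of
component sizes in the edge density is the method of Aizenman and Newman
\cite{AN84}; see \cite{Ald97,JL08} for the mean-field setting. The factor
$1/(1-\rho)$ has an analogue for power-law random graphs \cite{Jan08}.

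\smallskip\noindent\textbf{Limitations and extensions.}
We keep $\lambda$ fixed, we do not claim that the budget is optimal, and we say
nothing about $p\ge1/(\lambda+2)$. On the other hand, the proof of
Theorem~\ref{thm:root} uses the shortcuts only through upper bounds. It therefore
remains valid if an adversary deletes any set of shortcuts that are not tree
edges.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:tree}--\ref{sec:root} are the complete proof of
Theorem~\ref{thm:root}. Section~\ref{sec:blob} proves Theorem~\ref{thm:blob} and
plays no part in root finding.

Fix $b$ with $p\lambda<b<1-2p$. We write $f\lesssim g$ if $f\le Ag$ for a
constant $A$ that depends only on $\lambda,p,b$ and the exponents in use. For a
graph $G$ and $r\ge1$, let
\[
S_r(G)=\sum_C|C|^r,
\]
summed over the components of $G$. Adding vertices or edges cannot decrease
$S_r$.

\subsection{Recursive-tree input}\label{sec:tree}
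Let $R_2,R_3,\dots$ be the independent Bernoulli$(p)$ variables that decide
whether the edges $\{j,P_j\}$ are kept. For $1\le m\le n$, let $F_m$ be the
forest on $[n]$ with edges
\[
\{j,P_j\},\qquad m<j\le n,\quad R_j=1 .
\]
Thus $F_1=F$, and $F_m$ is $F$ without its edges inside $[m]$. Write $B_m(i)$ for
the component of $i$ in $F_m$. An arriving vertex brings at most one edge, so it
never merges two components. In particular $B_m(1),\dots,B_m(m)$ are distinct.

\begin{lem}[Blob moments]\label{lem:blob}
Let $1\le m\le n$.
\begin{enumeratea}
\item For $i\le m$ and real $s>-1$, $\ \EE|B_m(i)|^s\lesssim(n/m)^{ps}$.
\item For $r\ge1$, $\ \EE S_r(F_m)\lesssim\sum_{k=1}^n\big(n/\max\{k,m\}\big)^{pr}$.
If $pr>1$, this is $\lesssim n^{pr}m^{1-pr}$.
\item $\EE S_2(F)\le n/(1-2p)$, and $\EE S_2(F)/n\to1/(1-2p)$.
\end{enumeratea}
\end{lem}

\begin{proof}
(a) For $z\ge1$ put $z\rf s=\Gamma(z+s)/\Gamma(z)$. Then
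$(z+1)\rf s=(1+s/z)z\rf s$, and $z^s\lesssim z\rf s\lesssim z^s$ by Stirling's
formula. Let $Z_k=|B_m(i)\cap[k]|$ for $k\ge m$, so that $Z_m=1$. Given the
past, $Z_{k+1}=Z_k+1$ with probability $pZ_k/k$, and otherwise $Z_{k+1}=Z_k$.
Hence $\EE Z_{k+1}\rf s=(1+ps/k)\,\EE Z_k\rf s$, and so
\[
\EE Z_n\rf s=\Gamma(1+s)\,\frac{n\rf{ps}}{m\rf{ps}} .
\]

(b) A component of $F_m$ with smallest vertex $k$ equals $B_{\max\{k,m\}}(k)$.
Apply (a) and sum over $k$.

(c) Let $\sigma_k$ be the value of $\EE S_2(F)$ for $n=k$. Vertex $k+1$ joins a
given blob of size $w$ with probability $pw/k$, which adds $2w+1$ to $S_2$. With
probability $1-p$ it starts a new blob, which adds $1$. So
$\sigma_{k+1}=(1+2p/k)\sigma_k+1$, with $\sigma_1=1$. The sequence $k/(1-2p)$
obeys the same recursion. Therefore
\[
\frac n{1-2p}-\sigma_n=\frac{2p}{1-2p}\prod_{k<n}\Big(1+\frac{2p}k\Big),
\]
which is positive and $O(n^{2p})=o(n)$.
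\end{proof}

\subsection{Adding the shortcuts}\label{sec:short}
Give each pair in $[n]$ an independent exponential clock of rate $1/n$, and let
$H(t)$ be the graph of pairs whose clocks have rung by time $t$. A pair lies in
$H(t)$ with probability at most $t/n$. This probability equals $p\lambda/n$ at
the time $t_n=-n\log(1-p\lambda/n)$, which tends to $p\lambda$. Take $n$ so
large that $t_n\le b$. We may then realize the percolated graph as
\begin{equation}\label{eq:couple}
G_n^{(p)}=F\cup\big(H(t_n)\setminus T_n\big)\ \subseteq\ F\cup H(b).
\end{equation}
Under the other convention of Remark~\ref{rem:double} it is $F\cup H(t_n)$, and
the same inclusion holds. We study the graphs
\[
U_m(t)=F_m\cup H(t),\qquad 0\le t\le b .
\]
The subgraph of $U_m(t)$ induced on a set $V$ is determined by
$(P_j,R_j)_{j\in V}$ and the clocks of the pairs inside $V$. Consequently
\begin{equation}\label{eq:indep}
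\text{disjoint vertex sets induce independent subgraphs of $U_m(t)$.}
\end{equation}
This includes $F_m=U_m(0)$.

A \emph{path} is a nonempty sequence of distinct vertices, and it lies in a graph
if consecutive vertices are adjacent there. Let $\Pi(G)$ be the number of paths
in $G$. A component $C$ contains at least $|C|^2$ paths, and exactly that many if
it is a tree.

\begin{lem}[Path counting]\label{lem:paths}
Let $0\le t\le b$ and $U=U_m(t)$.
\begin{enumeratea}
\item $\EE S_2(U)\le\EE\,\Pi(U)\le n/(1-2p-t)$.
\item Two given vertices $i\ne j$ of $[m]$ are connected in $U$ with probability
$\lesssim n^{2p-1}$.
\item For $r\ge1$, summing over ordered pairs of distinct components of $U$,
\[
\EE\sum_{C\ne C'}|C|^r|C'|^2\le\frac n{1-2p-t}\,\EE S_r(U).
\]
\end{enumeratea}
\end{lem}

\begin{proof}
(a) Cut a path in $U$ at its edges outside $F_m$. This gives vertex-disjoint
paths $\pi_0,\dots,\pi_k$ in $F_m$, with the end of each joined to the start of
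the next by an edge of $H(t)$. By \eqref{eq:indep} and the independence of $F_m$
and $H(t)$, prescribed disjoint paths have these properties with probability at
most
\begin{equation}\label{eq:pathprob}
(t/n)^k\prod_{\ell=0}^k\PP(\pi_\ell\subseteq F_m).
\end{equation}
Now sum over all $\pi_0,\dots,\pi_k$, disjoint or not. Lemma~\ref{lem:blob}(c)
gives $\sum_\pi\PP(\pi\subseteq F_m)=\EE S_2(F_m)\le n/(1-2p)$, so
\[
\EE\,\Pi(U)\le\frac n{1-2p}\sum_{k\ge0}\Big(\frac t{1-2p}\Big)^k
=\frac n{1-2p-t}.
\]

(b) A path from $i$ to $j$ has $k\ge1$, because $B_m(i)\ne B_m(j)$. Sum
\eqref{eq:pathprob} with $\pi_0$ starting at $i$ and $\pi_k$ ending at $j$. The
result is at most
\[
\EE|B_m(i)|\cdot\EE|B_m(j)|\cdot\frac tn\sum_{k\ge1}\Big(\frac t{1-2p}\Big)^{k-1},
\]
which is $\lesssim n^{2p-1}$ by Lemma~\ref{lem:blob}(a).

(c) Let $U-\pi$ be $U$ with the vertices of $\pi$ removed. If $\pi$ lies in $C'$,
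then every other component of $U$ is also a component of $U-\pi$. Since $C'$
contains at least $|C'|^2$ paths,
\[
\sum_{C\ne C'}|C|^r|C'|^2\le\sum_\pi\ind\{\pi\subseteq U\}\,S_r(U-\pi).
\]
The two factors in each term are independent by \eqref{eq:indep}, and
$S_r(U-\pi)\le S_r(U)$. So the expectation is at most
$\EE\,\Pi(U)\cdot\EE S_r(U)$, and (a) applies.
\end{proof}

\begin{lem}[Shortcuts cost a constant factor]\label{lem:compare}
For every integer $r\ge2$, $\ \EE S_r(U_m(b))\lesssim\EE S_r(F_m)$.
\end{lem}

\begin{proof}
Put $\phi(t)=\EE S_r(U_m(t))$. The process $U_m(t)$ is a finite Markov chain in
which distinct components $C,C'$ merge at rate $|C||C'|/n$. Summing over ordered
pairs,
\begin{equation}\label{eq:forward}
\phi'(t)=\frac1{2n}\,\EE\sum_{C\ne C'}|C||C'|
\Big((|C|+|C'|)^r-|C|^r-|C'|^r\Big).
\end{equation}
For $u,v\ge0$ the binomial theorem gives
$(u+v)^r-u^r-v^r\le2^r(u^{r-1}v+uv^{r-1})$. By symmetry and
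Lemma~\ref{lem:paths}(c),
\[
\phi'(t)\le\frac{2^r}n\,\EE\sum_{C\ne C'}|C|^r|C'|^2
\le\frac{2^r}{1-2p-b}\,\phi(t),\qquad 0\le t\le b .
\]
Hence $\phi(b)\le\exp\{2^rb/(1-2p-b)\}\,\phi(0)$.
\end{proof}

\begin{prop}[Cutting the early edges]\label{prop:cut}
Delete from $G_n^{(p)}$ the edges of $F$ inside $[m]$, and let $D_i$ be the
component of $i$ in the remaining graph. For $x>0$, let $\cE_{m,x}$ be the event
that $D_1,\dots,D_m$ are distinct and that no component of the remaining graph
has more than $xn^p$ vertices. For every integer $r>1/p$,
\[
1-\PP(\cE_{m,x})\lesssim m^2n^{2p-1}+x^{-r}m^{1-pr}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:couple}, the remaining graph is contained in $U_m(b)$. The first
term comes from Lemma~\ref{lem:paths}(b) and a union bound. A component with more
than $xn^p$ vertices forces $S_r(U_m(b))>x^rn^{pr}$. So the second term comes
from Markov's inequality and Lemmas~\ref{lem:compare} and~\ref{lem:blob}(b).
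\end{proof}

Restoring the deleted edges shows that the following hold on $\cE_{m,x}$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} A full component that avoids $[m]$ has at most $xn^p$ vertices.
\item\label{P2} A full component that meets $[m]$ consists of one tree $Q$ of the
forest induced by $F$ on $[m]$, with the disjoint graphs $D_i$ attached at the
vertices $i\in Q$. In particular every edge of $Q$ is a bridge, and the component
contains only one blob that meets $[m]$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:root}}\label{sec:root}
Choose $a\in(\gamma,p)$ and an integer $r\ge2/(p-a)$. Put $s=\gamma/a\in(0,1)$,
$x=m^{-a}$ and $y=xn^p$. Then $x^{-r}m^{1-pr}\le1/m$, so
Proposition~\ref{prop:cut} gives
\begin{equation}\label{eq:Efail}
1-\PP(\cE_{m,x})\lesssim m^2n^{2p-1}+m^{-1}.
\end{equation}

Let $c=\min\{j\ge2:P_j=1,\ R_j=1\}$ be the first retained child of the root. We
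have
\[
\PP(c>k)=\prod_{j<k}(1-p/j)\le k^{-p},
\]
and hence $\EE c^{ps}<\infty$. Let $\cR$ be the event that $c\le n$ and that
$B_c(1)$ and $B_c(c)$ both have more than $y$ vertices. The event $\{c=k\}$ is
independent of $F_k$, since it depends only on $(P_j,R_j)_{j\le k}$. Markov's
inequality and Lemma~\ref{lem:blob}(a) with exponent $-s$ give
\begin{equation}\label{eq:Rfail}
\begin{aligned}
1-\PP(\cR)
&\le n^{-p}+\sum_{k=2}^n\PP(c=k)\,y^s\big(\EE|B_k(1)|^{-s}+\EE|B_k(k)|^{-s}\big)\\
&\lesssim n^{-p}+x^s\,\EE c^{ps}\lesssim n^{-p}+m^{-\gamma}.
\end{aligned}
\end{equation}

We claim that the algorithm succeeds on $\cE_{m,x}\cap\cR$. Let $C$ be the full
component of the root.

\smallskip\emph{The component $C$ is searched.}
We have $|C|>y$. By \ref{P1}, every full component at least as large as $C$ meets
$[m]$, so there are at most $m$ of them, counting $C$.

\smallskip\emph{The root has a low score.}
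We have $c\le m$, for otherwise $B_c(1)\subseteq B_m(1)\subseteq D_1$ would have
at most $y$ vertices. By \ref{P2}, the edge $\{1,c\}$ is a bridge of $C$. It is
not an edge of $F_c$, so its two sides contain $B_c(1)$ and $B_c(c)$
respectively. Each side therefore has fewer than $|C|-y$ vertices. Every
component of $C-1$ lies within one side, so $\psi_C(1)<|C|-y$.

\smallskip\emph{Later vertices have high scores.}
A vertex $v\in C\setminus[m]$ lies in some $D_i$ with $i\le m$. By \ref{P2}, the
set $(C\setminus D_i)\cup\{i\}$ is connected in $C-v$. Hence
$\psi_C(v)>|C|-|D_i|\ge|C|-y$.

\smallskip
Thus only vertices of $[m]$ can have a score as low as that of the root, and
$1\in\TopJ_m(C)\subseteq\cH_{m,m}(G_n^\circ)$ however ties are broken. Add
\eqref{eq:Efail} and \eqref{eq:Rfail} and let $n\to\infty$. Since $p<1/2$, the
theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:blob}}\label{sec:blob}
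Let $U=U_1(t_n)$ and $\chi=1/(1-2p-p\lambda)$. Lemmas~\ref{lem:blob}(b)
and~\ref{lem:compare} show that $\EE S_r(U_1(b))$ is $O(n\log n+n^{pr})$ for each
integer $r\ge2$. As $p<1/2$,
\begin{equation}\label{eq:S34}
\EE S_3(U_1(b))=o(n^{1+p}),\qquad \EE S_4(U_1(b))=o(n^2).
\end{equation}
Taking $r>1/p$ also shows that the largest component of $U$ has size
$O_{\PP}(n^p)$.

\begin{lem}[Susceptibility]\label{lem:susc}
$S_2(U)/n\to\chi$ in probability.
\end{lem}

\begin{proof}
Put $X_t=S_2(U_1(t))/n$ and $f(t)=\EE X_t\ge1$. By \eqref{eq:forward} with $r=2$
and by \eqref{eq:S34},
\[
f'(t)=n^{-2}\,\EE\sum_{C\ne C'}|C|^2|C'|^2=\EE X_t^2-o(1),
\]
uniformly in $t\le b$. So $f'\ge f^2-o(1)$, which gives $(1/f)'\le-1+o(1)$. Since
$1/f(0)\to1-2p$ by Lemma~\ref{lem:blob}(c), integration yields
$\EE X_{t_n}\ge\chi-o(1)$. In the other direction, Lemma~\ref{lem:paths}(a),(c)
gives $f'(t)\le(1-2p-t)^{-2}$, so $\EE X_{t_n}^2\le\chi^2+o(1)$. Together these
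bounds imply $\EE(X_{t_n}-\chi)^2\to0$.
\end{proof}

\begin{lem}[The component of a fixed vertex]\label{lem:amp}
Fix a vertex $i$, and let $B$ be its blob and $C$ its full component. Then
$|C|=|B|/(1-\rho)+o_{\PP}(n^p)$.
\end{lem}

\begin{proof}
Let $\widehat C\supseteq C$ be the component of $i$ in $U$, so that
$|B|\le|\widehat C|=O_{\PP}(n^p)$. Condition on $F$ and on the clocks of the
pairs that avoid $B$. The components $D$ of $U-B$ are joined to $B$
independently, each with a probability in $[u-u^2,u]$, where
$u=p\lambda|B||D|/n$. Hence $|\widehat C|-|B|$ has conditional mean
\[
\frac{p\lambda|B|}n\,S_2(U-B)+O\Big(\frac{|B|^2}{n^2}\,S_3(U-B)\Big)
\]
and conditional variance at most $p\lambda|B|\,S_3(U-B)/n$. By \eqref{eq:S34}, the
error term is $o_{\PP}(n^p)$ and the variance is $o_{\PP}(n^{2p})$. Also
$0\le S_2(U)-S_2(U-B)\le|\widehat C|^2=o_{\PP}(n)$. Chebyshev's inequality and
Lemma~\ref{lem:susc} give $|\widehat C|=(1+p\lambda\chi)|B|+o_{\PP}(n^p)$, and
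$1+p\lambda\chi=1/(1-\rho)$.

If the two layers are percolated independently, then $C=\widehat C$. Under
\eqref{eq:couple}, $C\ne\widehat C$ requires that some edge of $T_n$ touching $C$
lie in $H(t_n)$. Given $T_n$ and $G_n^{(p)}$, this has probability at most
\[
\frac{p\lambda}n\sum_{v\in C}d_v
\le\frac{p\lambda}n\Big(|C|\sum_{v\le n}d_v^2\Big)^{1/2},
\]
where $d_v$ is the degree of $v$ in $T_n$. The mean degree of a tree is below
$2$, so each arrival raises $\EE\sum_vd_v^2$ by at most $6$. The bound is
therefore $O_{\PP}(n^{(p-1)/2})=o_{\PP}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blob}]
(a) and (c). Fix $K$ and $\eps>0$. We choose $\ell$, $x$ and $m$ in turn so that,
for all large $n$, each of the following has probability at least $1-\eps$.
\begin{itemize}
\item At least $K$ blobs meet $[\ell]$. This is possible because their number is
$1+\operatorname{Bin}(\ell-1,1-p)$.
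\item $|B_\ell(i)|>xn^p$ for all $i\le\ell$. Here we use
Lemma~\ref{lem:blob}(a) with $s=-1/2$.
\item The event $\cE_{m,x}$ holds. Here we use Proposition~\ref{prop:cut}.
\end{itemize}
Suppose that all three hold. Then the root blob and the $K$ largest blobs have
more than $xn^p$ vertices. By \ref{P1}, they are larger than every full component
avoiding $[m]$, and hence than every blob avoiding $[m]$. So the root blob has
rank at most $m$, which proves (a). Also the $K$ largest blobs meet $[m]$, and by
\ref{P2} the blobs meeting $[m]$ lie in distinct full components. In view of
Lemma~\ref{lem:amp} for the vertices $1,\dots,m$, part (c) follows once we show
that these components are ordered in the same way as their blobs, with
probability tending to one.

Condition on $(P_j,R_j)_{j\le m}$, and let $B,B'$ be two different blobs that
meet $[m]$. As $n$ increases, both grow without bound, since $\sum_kp/k=\infty$.
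Whenever one of them gains a vertex, it is $B$ with probability
$|B|/(|B|+|B'|)$. This is a P\'olya urn, in which the proportion of each color
converges almost surely to a Beta random variable. Hence $|B|/|B'|$ converges
almost surely to a limit different from $1$. By Lemma~\ref{lem:blob}(a),
$n^p/|B|$ and $n^p/|B'|$ are tight. So Lemma~\ref{lem:amp} shows that the sizes
of the two full components have ratio $(1+o_{\PP}(1))|B|/|B'|$. With probability
tending to one, the larger blob therefore has the strictly larger component.
There are finitely many pairs $B,B'$ and $\eps$ is arbitrary, so (c) follows.

(b) Put $q_0=N_{n,0}=0$. The beta integrals satisfy
$(1+pk)q_k=p(k-1)q_{k-1}+(1-p)\ind\{k=1\}$. The increment $N_{n+1,k}-N_{n,k}$ lies
in $\{-1,0,1\}$ and has conditional mean
\[
\frac pn\big((k-1)N_{n,k-1}-kN_{n,k}\big)+(1-p)\ind\{k=1\}.
\]
Thus $Y_{n,k}=N_{n,k}-nq_k$ has increments bounded by $2$, with conditional mean
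$\frac pn((k-1)Y_{n,k-1}-kY_{n,k})$. Using $(k-1)uv-kv^2\le ku^2/4$, we get
\[
\EE Y_{n+1,k}^2\le\EE Y_{n,k}^2+\frac kn\,\EE Y_{n,k-1}^2+4 .
\]
Induction on $k$ gives $\EE Y_{n,k}^2=O(n)$, so $N_{n,k}/n\to q_k$ in $L^2$.

Stirling's formula gives $q_k\sim\frac{1-p}p\Gamma(1+1/p)k^{-1-1/p}$, and summing
yields the stated tail. Summing under the integral sign,
\[
\sum_kkq_k=\frac{1-p}p\int_0^1(1-u)^{1/p-2}\,du=1,
\]
\[
\sum_kk(k+1)q_k=\frac{2(1-p)}p\int_0^1(1-u)^{1/p-3}\,du=1+\frac1{1-2p}.
\]
So $(kq_k)$ is a probability law with mean $1/(1-2p)$. Finally, the blob of a
uniform vertex has size $k$ with probability $k\,\EE N_{n,k}/n\to kq_k$.
\end{proof}

\begin{thebibliography}{BBHR25}

\bibitem[Ald97]{Ald97}
D.~Aldous, Brownian excursions, critical random graphs and the multiplicative
coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem[AN84]{AN84}
M.~Aizenman and C.~M. Newman, Tree graph inequalities and critical behavior in
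percolation models, \emph{J. Stat. Phys.} 36 (1984), 107--143.

\bibitem[BB22]{BB22}
S.~Banerjee and S.~Bhamidi, Root finding algorithms and persistence of Jordan
centrality in growing random trees, \emph{Ann. Appl. Probab.} 32 (2022),
2180--2210.

\bibitem[BBHR25]{BBHR25}
S.~Banerjee, S.~Bhamidi, R.~van der Hofstad and R.~Ray, Non-equilibrium
coagulation processes and subcritical percolation on evolving networks,
arXiv:2512.15561 (2025).

\bibitem[BCL23]{BCL23}
S.~Briend, F.~Calvillo and G.~Lugosi, Archaeology of random recursive dags and
Cooper--Frieze random networks, \emph{Combin. Probab. Comput.} 32 (2023),
859--873.

\bibitem[BDL17]{BDL17}
S.~Bubeck, L.~Devroye and G.~Lugosi, Finding Adam in random growing trees,
\emph{Random Structures Algorithms} 50 (2017), 158--172.

\bibitem[BK85]{BK85}
J.~van den Berg and H.~Kesten, Inequalities with applications to percolation and
reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.

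\bibitem[BS26]{BS26}
S.~Bhamidi and A.~Sakanaveeti, Subcritical percolation and network archaeology on
random recursive tree substrate networks, arXiv:2607.21428 (2026).

\bibitem[CX24]{CX24}
H.~Crane and M.~Xu, Root and community inference on the latent growth process of
a network, \emph{J. R. Stat. Soc. Ser. B} 86 (2024), 825--865.

\bibitem[DLM26]{DLM26}
L.~Devroye, G.~Lugosi and N.~Maitra, Finding Adam in noisy trees,
arXiv:2607.18201 (2026).

\bibitem[GY24]{GY24}
C.~Gu and L.~Yuan, Size distribution of clusters in site-percolation on random
recursive tree, arXiv:2408.12515 (2024).

\bibitem[Jan08]{Jan08}
S.~Janson, The largest component in a subcritical random graph with a power law
degree distribution, \emph{Ann. Appl. Probab.} 18 (2008), 1651--1668.

\bibitem[JL08]{JL08}
S.~Janson and M.~J. Luczak, Susceptibility in subcritical random graphs,
\emph{J. Math. Phys.} 49 (2008), 125207.

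\bibitem[JL18]{JL18}
V.~Jog and P.-L. Loh, Persistence of centrality in random growing trees,
\emph{Random Structures Algorithms} 52 (2018), 136--157.

\bibitem[JR12]{JR12}
S.~Janson and O.~Riordan, Susceptibility in inhomogeneous random graphs,
\emph{Electron. J. Combin.} 19 (2012), P31.

\bibitem[K\"ur16]{Kur16}
R.~K\"ursten, Random recursive trees and the elephant random walk,
\emph{Phys. Rev. E} 93 (2016), 032111.

\bibitem[M\'or05]{Mor05}
T.~F. M\'ori, The maximum degree of the Barab\'asi--Albert random tree,
\emph{Combin. Probab. Comput.} 14 (2005), 339--348.

\bibitem[NK11]{NK11}
S.~Navlakha and C.~Kingsford, Network archaeology: uncovering ancient networks
from present-day interactions, \emph{PLoS Comput. Biol.} 7 (2011), e1001119.

\bibitem[Sim55]{Sim55}
H.~A. Simon, On a class of skew distribution functions, \emph{Biometrika} 42
(1955), 425--440.

\end{thebibliography}

\end{document}
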